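\documentclass[onecolumn,notitlepage,prd,aps,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\bl}{\boldsymbol}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\bl{\mathcal{A}}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Separability of the Dirac Equation on Backgrounds Fibred over Products of K\"ahler Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The massive charged Dirac equation is separated on the generalized Kerr-NUT-(A)dS metrics, in any dimension, with arbitrary metric functions and any number of arbitrary K\"ahler factors. This covers rotating black holes with coinciding or vanishing spins, as well as black holes with several NUT charges. When the metric functions depend only on the radius and the base is compact, we prove that the separated modes are complete. Over $\mathbb{S}^2\times\cdots\times\mathbb{S}^2$ we determine all the separation constants, for arbitrary NUT and magnetic charges.
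\end{abstract}
\maketitle

\section{Introduction}

Most of what is known about fermions near a black hole, from emission rates to quasi-normal frequencies, rests on reducing the Dirac equation to ordinary differential equations. In four dimensions this reduction is due to Unruh, Chandrasekhar and Page \cite{Unruh,Chandra,Page}. In higher dimensions it was obtained by Oota and Yasui \cite{OY} for the Kerr-NUT-(A)dS metrics \cite{CLP}. Cariglia, Krtou\v{s} and Kubiz\v{n}\'ak characterized these solutions by commuting operators \cite{CKK}, and a test electric field was included in Ref.~\cite{CFKK}; see Ref.~\cite{FKK} for a review. These higher-dimensional works use the eigenvalues of a closed conformal Killing-Yano 2-form as coordinates, and therefore require that none of them be constant.

Many black holes violate this requirement. Constant eigenvalues occur when rotation parameters coincide or vanish \cite{OYgrav}, and in the solutions with several NUT charges built over products of spheres \cite{MS}. Houri, Oota and Yasui found the form of the metric when constant eigenvalues are allowed \cite{HOY1,HOY2}. It is a fibration over a product that contains one K\"ahler space for each non-zero constant eigenvalue and one arbitrary space for the eigenvalue zero. On these \emph{generalized} Kerr-NUT-(A)dS spacetimes a class of tensor perturbations has been separated \cite{OYgrav}, but for the Dirac field we know only of particular cases. These include the five-dimensional black hole with equal spins \cite{BSK} and static warped products \cite{LO}. Ven\^ancio and Batista \cite{VB} separated the charged equation on direct products of surfaces and, through a conformal transformation, on the static dyonic black holes over $\mathbb{S}^2\times\cdots\times\mathbb{S}^2$. They later applied the method to Nariai spacetimes \cite{VB2}.

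In this article we separate the massive charged Dirac equation on the whole generalized family. No field equation is imposed, the factors of the base need not have any symmetry, and they may carry magnetic fields. The backgrounds of Refs.~\cite{OY,CFKK} and the black holes of Ref.~\cite{VB} all belong to the subfamily without K\"ahler factors. Such factors bring two difficulties. Each has its own warping function, so that the conformal argument of Ref.~\cite{VB} is lost. In addition, each K\"ahler form appears in the Dirac operator with a non-constant coefficient, and it does not commute with the Dirac operator of its own factor. An expansion in harmonics of the base thus leaves a coupled system whose size grows exponentially with the number of factors. We show that this system separates, because every K\"ahler factor, whatever its dimension, acts as at most one additional coordinate that is frozen at a constant value. The separated equation of a frozen coordinate is an algebraic condition on the separation constants.

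As an application we consider black holes whose metric functions depend only on the radius. For them we prove that the separation constants are real and that the separated modes exhaust the solutions. Two points left open in Ref.~\cite{VB}, the angular spectrum with magnetic charge and the possibility of superradiance, are then settled by standard arguments, now also in the presence of NUT charges.

The article is organized as follows. Section~\ref{Sec.Notation} describes the backgrounds and our conventions. In Sec.~\ref{Sec.Operator} we compute the Dirac operator and decompose the spinors of the base. The separation is carried out in Sec.~\ref{Sec.Sep} and applied to black holes in Sec.~\ref{Sec.BH}. Section~\ref{Sec.Conc} collects the results and what remains to be done.

\section{Notation and Conventions}\label{Sec.Notation}

The indices $\mu,\nu$ run from $1$ to $n\geq1$ and label coordinates $x_\mu$. The indices $a,b$ run from $1$ to $N\geq 0$ and label K\"ahler spaces $(\cM_a,\bl{g}_a)$ of real dimension $2n_a$, with K\"ahler forms given locally by $\bl{\omega}_a=d\bl{B}_a$. Each of these spaces comes with a constant $\xi_a\neq0$, and the numbers $\xi_a^2$ are distinct. The last condition is no restriction, since factors with the same $\xi_a^2$ can be merged into one. There is also an arbitrary space $(\cM_0,\bl{g}_0)$ of dimension $d_0\geq0$, so that the total dimension is $d=2n+2\sum_a n_a+d_0$. Frame indices are $\alpha,\beta,\delta$, while the spinorial labels $s$ take the values $\pm1$. All sums are written explicitly.

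Define the symmetric functions $S_k$ and $S_k^{(\mu)}$ by
\begin{equation}\label{Sym}
\prod_{\nu}(t+x_\nu^2)=\sum_{k=0}^{n}S_k\,t^{n-k}\,,\qquad
\prod_{\nu\neq\mu}(t+x_\nu^2)=\sum_{k=0}^{n-1}S^{(\mu)}_k\,t^{n-1-k}\,,
\end{equation}
and, for arbitrary functions $X_\mu(x_\mu)$, put
\begin{equation*}
U_\mu=\prod_{\nu\neq\mu}(x_\nu^2-x_\mu^2)\,,\qquad P_\mu=\frac{X_\mu}{U_\mu}\,,\qquad
W_a=\prod_\mu(x_\mu^2-\xi_a^2)\,,\qquad W_0=\prod_\mu x_\mu^2\,.
\end{equation*}
The Killing coordinates $\tau_k$ enter through the 1-forms
\begin{equation*}
\bl{\theta}_k=d\tau_k+2\sum_a\xi_a(-\xi_a^2)^{n-1-k}\bl{B}_a\,,\qquad
\bl{\Theta}_\mu=\sum_{k=0}^{n-1}S_k^{(\mu)}\bl{\theta}_k\,,\qquad
\bl{\Theta}=\sum_{k=0}^{n}S_k\,\bl{\theta}_k\,.
\end{equation*}
Up to a redefinition of $X_\mu$, the metrics of Refs.~\cite{HOY1,HOY2} are
\begin{equation}\label{Metric}
ds^2=\sum_\mu\left(\frac{dx_\mu^2}{P_\mu}+P_\mu\,\bl{\Theta}_\mu^2\right)+\sum_aW_a\,\bl{g}_a+
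\begin{cases} W_0\,\bl{g}_0 & \textrm{(general type)},\\[2pt]
c\,\bl{\Theta}^2/W_0 & \textrm{(special type)}.\end{cases}
\end{equation}
In the general type $k$ runs from $0$ to $n-1$. In the special type $k$ runs from $0$ to $n$, $c\neq0$ is a constant, there is no space $\cM_0$, and we set $d_0=1$. We take Eq.~(\ref{Metric}) as the definition of our backgrounds, so the classification theorem will not be needed. The gauge field is
\begin{equation}\label{Gauge}
\cA=\sum_\mu\frac{C_\mu(x_\mu)}{U_\mu}\,\bl{\Theta}_\mu+\sum_a\cA_a+\cA_0\,.
\end{equation}
Here the functions $C_\mu$ are arbitrary, $\cA_0$ is any 1-form on $\cM_0$, and $\cA_a$ is any 1-form on $\cM_a$ such that $d\cA_a$ is of type $(1,1)$. On a surface the latter condition is automatic. Fields of the form of the first sum were studied for charged scalars in Ref.~\cite{KK}.

We work in a domain where each $x_\mu$ ranges over a real or imaginary interval, $X_\mu\neq0$, and the numbers $x_\mu^2$, $\xi_a^2$ and $0$ are pairwise distinct. A smooth branch is fixed for each square root, with $\sqrt{W_0}=x_1\cdots x_n$. As in Ref.~\cite{VB}, frames obey $\bl{g}(\bl{e}_\alpha,\bl{e}_\beta)=\delta_{\alpha\beta}$ and may be imaginary, which lets us treat all signatures at once. The dual frame is $\{\bl{E}^\alpha\}$, and $\gamma^\alpha\gamma^\beta+\gamma^\beta\gamma^\alpha=2\delta^{\alpha\beta}$. The equation to be solved, for a field of mass $m$ and charge $q$, is
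\begin{equation}\label{Dirac}
D\bl{\psi}=m\,\bl{\psi}\,,\qquad D=\sum_\alpha\gamma^\alpha\left[\nabla_\alpha-iq\,\cA(\bl{e}_\alpha)\right].
\end{equation}

The spin connection need not be computed in full. Write $d\bl{E}^\alpha=-\sum_\beta\bl{\varpi}_{\alpha\beta}\wedge\bl{E}^\beta$, so that $\nabla_\alpha=\bl{e}_\alpha+\frac14\sum_{\beta,\delta}\bl{\varpi}_{\beta\delta}(\bl{e}_\alpha)\gamma^\beta\gamma^\delta$. Splitting $\gamma^\alpha\gamma^\beta\gamma^\delta$ into its trace and its totally antisymmetric part gives the standard formula
\begin{equation}\label{DGeneral}
D=\sum_\alpha\gamma^\alpha\left[\bl{e}_\alpha+\tfrac12\,\textrm{div}\,\bl{e}_\alpha-iq\,\cA(\bl{e}_\alpha)\right]
+\frac14\,\gamma\Big(\sum_\alpha\bl{E}^\alpha\wedge d\bl{E}^\alpha\Big)\,,
\end{equation}
where $\gamma(\bl{E}^\alpha\wedge\bl{E}^\beta\wedge\bl{E}^\delta)=\gamma^\alpha\gamma^\beta\gamma^\delta$ for distinct indices.

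\section{K\"ahler Fibrations and the Dirac Operator}\label{Sec.Operator}

In this section we express $D$ in terms of operators on the factors of the base, and then reduce the latter to matrices of size at most two.

Let $\{\hat{\bl{E}}^\alpha_a\}$ be an orthonormal frame of $\cM_a$ with $\bl{\omega}_a=\hat{\bl{E}}_a^1\wedge\hat{\bl{E}}_a^2+\hat{\bl{E}}_a^3\wedge\hat{\bl{E}}_a^4+\cdots$. For the metric (\ref{Metric}) we use
\begin{equation*}
\bl{E}^\mu=\frac{dx_\mu}{\sqrt{P_\mu}}\,,\qquad \bl{E}^{\tilde\mu}=\sqrt{P_\mu}\,\bl{\Theta}_\mu\,,\qquad
\bl{E}_a^\alpha=\sqrt{W_a}\,\hat{\bl{E}}_a^\alpha\,,
\end{equation*}
completed by $\bl{E}_0^\alpha=\sqrt{W_0}\,\hat{\bl{E}}_0^\alpha$ in the general type and by $\bl{E}^0=\sqrt{c}\,\bl{\Theta}/\sqrt{W_0}$ in the special type. Evaluating Eq.~(\ref{Sym}) at $t=-x_\nu^2$, one checks that the dual vectors are
\begin{gather*}
\bl{e}_\mu=\sqrt{P_\mu}\,\partial_\mu\,,\qquad
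\bl{e}_{\tilde\mu}=\frac{\sqrt{P_\mu}}{X_\mu}\sum_k(-x_\mu^2)^{n-1-k}\partial_{\tau_k}\,,\\
\bl{e}_{a\alpha}=\frac{1}{\sqrt{W_a}}\Big[\hat{\bl{e}}_{a\alpha}-2\xi_a\bl{B}_a(\hat{\bl{e}}_{a\alpha})\sum_k(-\xi_a^2)^{n-1-k}\partial_{\tau_k}\Big]\,,
\end{gather*}
together with $\bl{e}_{0\alpha}=\hat{\bl{e}}_{0\alpha}/\sqrt{W_0}$ or $\bl{e}_0=\partial_{\tau_n}/(\sqrt{c}\sqrt{W_0})$. Here $\partial_\mu=\partial/\partial x_\mu$.

The volume density is that of the base times $\prod_{\mu<\nu}(x_\mu^2-x_\nu^2)\,W_0^{d_0/2}\prod_aW_a^{n_a}$, up to a constant. Hence
\begin{equation}\label{Div}
\textrm{div}\,\bl{e}_\mu=\sqrt{P_\mu}\Big[\frac{X_\mu'}{2X_\mu}+\frac{d_0}{x_\mu}+\sum_{\nu\neq\mu}\frac{x_\mu}{x_\mu^2-x_\nu^2}+\sum_a\frac{2n_ax_\mu}{x_\mu^2-\xi_a^2}\Big]\,.
\end{equation}
The vectors $\bl{e}_{\tilde\mu}$ and $\bl{e}_0$ are divergence-free, and $\textrm{div}\,\bl{e}_{a\alpha}$ is $W_a^{-1/2}$ times the divergence of $\hat{\bl{e}}_{a\alpha}$ on $\cM_a$. From Eq.~(\ref{Sym}) we also find
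\begin{align*}
d\bl{\Theta}_\mu&=\sum_{\nu\neq\mu}\frac{2x_\nu\,dx_\nu\wedge(\bl{\Theta}_\nu-\bl{\Theta}_\mu)}{x_\mu^2-x_\nu^2}+\sum_a\frac{2\xi_aW_a\,\bl{\omega}_a}{x_\mu^2-\xi_a^2}\,,\\
d\bl{\Theta}&=\sum_\mu\frac{2\,dx_\mu\wedge(\bl{\Theta}-\bl{\Theta}_\mu)}{x_\mu}-\sum_a\frac{2W_a\,\bl{\omega}_a}{\xi_a}\,.
\end{align*}
It follows that $\bl{E}^\mu\wedge d\bl{E}^\mu=0$, that $\bl{E}_a^\alpha\wedge d\bl{E}_a^\alpha=W_a\hat{\bl{E}}_a^\alpha\wedge d\hat{\bl{E}}_a^\alpha$, and that
\begin{equation}\label{ThreeForm}
\begin{split}
\bl{E}^{\tilde\mu}\wedge d\bl{E}^{\tilde\mu}&=2\sqrt{P_\mu}\,\bl{E}^{\tilde\mu}\wedge\Big[\sum_{\nu\neq\mu}\frac{x_\nu\,\bl{E}^\nu\wedge\bl{E}^{\tilde\nu}}{x_\mu^2-x_\nu^2}+\sum_a\frac{\xi_aW_a\,\bl{\omega}_a}{x_\mu^2-\xi_a^2}\Big]\,,\\
\bl{E}^{0}\wedge d\bl{E}^{0}&=-\frac{2\sqrt{c}}{\sqrt{W_0}}\,\bl{E}^{0}\wedge\Big[\sum_\mu\frac{\bl{E}^\mu\wedge\bl{E}^{\tilde\mu}}{x_\mu}+\sum_a\frac{W_a\,\bl{\omega}_a}{\xi_a}\Big]\,.
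\end{split}
\end{equation}
The statements about $\bl{e}_{a\alpha}$ and $\bl{E}^\alpha_a$ hold for $\cM_0$ as well.

We represent the spinors as the tensor product of $n$ copies of $\mathbb{C}^2$ with the spinor spaces of $\cM_1,\ldots,\cM_N,\cM_0$. Let $s_\mu$ and $T_\mu$ be the Pauli matrices $\sigma_3$ and $\sigma_1$ acting on the $\mu$-th copy. We use the symbol $s_\mu$ also for the eigenvalue of this operator. If $\hat\gamma_a^\alpha$ are the Dirac matrices of $\cM_a$, let $J_a$ be the sum and $\Gamma_a$ the product of the $n_a$ commuting involutions $-i\hat\gamma_a^1\hat\gamma_a^2$, $-i\hat\gamma_a^3\hat\gamma_a^4,\ldots$. Thus $iJ_a$ is the Clifford action of the K\"ahler form, and $\Gamma_a=(-1)^{(n_a-J_a)/2}$ is the chirality. With $\Gamma=s_1\cdots s_n\Gamma_1\cdots\Gamma_N$, we choose
\begin{equation*}
\gamma^\mu=s_1\cdots s_{\mu-1}T_\mu\,,\qquad \gamma^{\tilde\mu}=i\gamma^\mu s_\mu\,,\qquad
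\gamma_a^\alpha=s_1\cdots s_n\,\Gamma_1\cdots\Gamma_{a-1}\,\hat\gamma_a^\alpha\,,
\end{equation*}
and $\gamma_0^\alpha=\Gamma\hat\gamma_0^\alpha$ or $\gamma^0=\Gamma$, according to the type. In particular, $\gamma^\mu\gamma^{\tilde\mu}=is_\mu$.

From now on the field is proportional to $\exp(i\sum_kp_k\tau_k)$, with constant $p_k$. Put
\begin{equation*}
p(x)=\sum_kp_k(-x^2)^{n-1-k}\,,\qquad K_\mu=p(x_\mu)-q\,C_\mu(x_\mu)\,,\qquad z_\mu=s_\mu x_\mu\,.
\end{equation*}
Let $D_0$ be the Dirac operator of $\cM_0$ coupled to $q\cA_0$, and let $D_a$ be the Dirac operator of $\cM_a$ coupled to the effective potential
\begin{equation}\label{Effective}
q\,\cA_a+2\,\xi_a\,p(\xi_a)\,\bl{B}_a\,.
\end{equation}
These operators do not depend on the coordinates $x_\mu$. We now insert Eqs.~(\ref{Div}) and (\ref{ThreeForm}) into Eq.~(\ref{DGeneral}) and use $(x_\mu-s_\mu s_\nu x_\nu)/(x_\mu^2-x_\nu^2)=s_\mu/(z_\mu+z_\nu)$. The result is
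\begin{equation}\label{DFull}
D=\sum_\mu\sqrt{P_\mu}\,\gamma^\mu\,\mathcal{D}_\mu+\sum_a\frac{s_1\cdots s_n\,\Gamma_1\cdots\Gamma_{a-1}}{\sqrt{W_a}}\,D_a+\frac{\Gamma\,Z}{x_1\cdots x_n}\,,
\end{equation}
where
\begin{equation}\label{Dmu}
\mathcal{D}_\mu=\partial_\mu+\frac{X_\mu'}{4X_\mu}+\frac{d_0}{2x_\mu}-\frac{s_\mu K_\mu}{X_\mu}+\frac12\sum_{\nu\neq\mu}\frac{s_\mu}{z_\mu+z_\nu}+\sum_a\frac{2n_ax_\mu-s_\mu\xi_aJ_a}{2(x_\mu^2-\xi_a^2)}
\end{equation}
and
\begin{equation}\label{Z}
Z=D_0\quad\textrm{(general type)},\qquad
Z=\frac{ip_n}{\sqrt c}-\frac{i\sqrt c}{2}\Big(\sum_\mu\frac{1}{z_\mu}+\sum_a\frac{J_a}{\xi_a}\Big)\quad\textrm{(special type)}.
\end{equation}

Equation~(\ref{DFull}) involves both $D_a$ and $J_a$, which do not commute. To handle them we use the classical splitting of the Dirac operator of a K\"ahler space \cite{Hitchin,Kirchberg}, which has been used in a similar way on circle bundles in Ref.~\cite{Savale}. The operator $J_a$ is covariantly constant, and combinations such as $\hat\gamma_a^1\pm i\hat\gamma_a^2$ shift it by $\pm2$. Hence $D_a=D_a^++D_a^-$ with $[J_a,D_a^\pm]=\pm2D_a^\pm$. By the Lichnerowicz formula, $D_a^2$ is the sum of the connection Laplacian, a scalar, and a multiple of the Clifford action of the curvature of (\ref{Effective}). This curvature is of type $(1,1)$, so all three terms commute with $J_a$. Therefore,
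\begin{equation}\label{Susy}
[D_a^2,J_a]=0\,,\qquad (D_a^\pm)^2=0\,,\qquad D_a^2=D_a^+D_a^-+D_a^-D_a^+\,.
\end{equation}
We call a non-zero spinor $\chi_a$ on $\cM_a$ a \emph{singlet}, and a pair $\chi_a^\pm$ a \emph{doublet}, if respectively
\begin{equation}\label{Multiplets}
\begin{aligned}
D_a\chi_a&=0\,,& J_a\chi_a&=j_a\,\chi_a\,,\\
D_a\chi_a^{s}&=\lambda_a\,\chi_a^{-s}\,,\qquad& J_a\chi_a^{s}&=(j_a+s)\,\chi_a^{s}\,,\qquad\lambda_a\neq0\,.
\end{aligned}
\end{equation}

Nothing is lost by considering only these. The kernel of $D_a$ may require some care locally, so suppose that $\cM_a$ is compact, its metric is definite, and (\ref{Effective}) defines a unitary spin$^c$ connection. Then $D_a$ is Hermitian or anti-Hermitian, and the eigenspaces of $D_a^2$ are finite-dimensional, complete and invariant under $J_a$. The kernel of $D_a^2$ equals that of $D_a$, so it has a basis of singlets. By Eq.~(\ref{Susy}), an eigenspace with eigenvalue $\lambda_a^2\neq0$ is the orthogonal sum of the kernels of $D_a^+$ and $D_a^-$ in it, and the unitary involution $D_a/\lambda_a$ exchanges the two. Choose an orthonormal basis of eigenvectors $\chi_a^+$ of $J_a$ in the first kernel and put $\chi_a^-=D_a\chi_a^+/\lambda_a$. This produces an orthonormal basis of the square-integrable spinors made of singlets and doublets. The separation below uses only Eq.~(\ref{Multiplets}) and does not require compactness.

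\section{Frozen Coordinates and the Separability of the Dirac Equation}\label{Sec.Sep}

Our aim here is to reduce Eq.~(\ref{Dirac}) to a pair of first order ordinary differential equations for each coordinate $x_\mu$.

Choose a singlet or a doublet on each $\cM_a$. In the general type choose also a spinor with $D_0\chi_0=\lambda_0\chi_0$, setting $\lambda_0=0$ if $d_0=0$. Let $I$ be the set of factors that carry a doublet, let $\ell$ be their number, and put $M=n+\ell$. The indices $A,B$ will take the $M$ values $\mu=1,\ldots,n$ followed by $a\in I$, in increasing order. We consider the fields
\begin{equation}\label{Sector}
\bl{\psi}=e^{i\sum_kp_k\tau_k}\sum_{\{s\}}\Psi^{\{s\}}(x_1,\ldots,x_n)\;u^{s_1}\otimes\cdots\otimes u^{s_n}\otimes\chi_1\otimes\cdots\otimes\chi_N\otimes\chi_0\,,
\end{equation}
where $u^\pm$ is the standard basis of $\mathbb{C}^2$, $\chi_a$ stands for $\chi_a^{s_a}$ if $a\in I$, and the sum is over the $2^M$ values of the signs $s_A$. By Eqs.~(\ref{DFull})--(\ref{Multiplets}), $D$ preserves this set of fields, which we call a \emph{sector}. We regard $\Psi$ as a function with values in $(\mathbb{C}^2)^{\otimes M}$, on whose $A$-th slot $s_A$ and $T_A$ act as $\sigma_3$ and $\sigma_1$.

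For $a\in I$ we introduce the frozen coordinate $x_a=\xi_a$, and we define uniformly
\begin{equation*}
z_A=s_Ax_A\,,\qquad G_A=\Big(\prod_{B<A}s_B\Big)T_A\,,\qquad V_A=\prod_{B\neq A}(z_A-z_B)\,,\qquad \cU_A=\prod_{B\neq A}(x_B^2-x_A^2)\,.
\end{equation*}
Note that
\begin{equation}\label{UPi}
\cU_\mu=U_\mu\,\Pi(x_\mu)\,,\quad \cU_a=W_a\,\Pi_a\,,\quad\textrm{where}\quad
\Pi(x)=\prod_{b\in I}(\xi_b^2-x^2)\,,\quad \Pi_a=\prod_{b\in I,\,b\neq a}(\xi_b^2-\xi_a^2)\,.
\end{equation}
Let $\eta_a=\pm1$ be the chirality of $\chi_a$ for a singlet and of $\chi_a^+$ for a doublet. On a doublet we then have $J_a=j_a+s_a$, $\Gamma_a=\eta_as_a$ and $D_a=\lambda_aT_a$. Consequently $\gamma^\mu=G_\mu$, and the second sum in Eq.~(\ref{DFull}) becomes $\sum_{a\in I}\eta_1\cdots\eta_{a-1}\lambda_aG_a/\sqrt{W_a}$.

The next step turns the anticommuting matrices $G_A$ into the commuting matrices $T_A$. We use the prefactor of Oota and Yasui \cite{OY}, but extend it over the frozen coordinates. For $A<B$, fix square roots of $x_A+x_B$ and $x_A-x_B$ and form the diagonal matrices
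\begin{equation*}
w_{AB}=w_{BA}=(x_A+s_As_Bx_B)^{1/2}\,,\qquad \bar w_{AB}=\bar w_{BA}=(x_A-s_As_Bx_B)^{1/2}\,,\qquad w_\circ=\prod_{A<B}w_{AB}\,.
\end{equation*}
Since $T_Aw_{AB}=\bar w_{AB}T_A$, we have
\begin{equation*}
w_\circ\,G_A\,w_\circ^{-1}=\frac{\prod_{B\neq A}w_{AB}\bar w_{AB}}{\prod_{B\neq A}\bar w_{AB}^2}\;G_A\,.
\end{equation*}
Let $k$ be the number of indices $B>A$. The numerator is a scalar whose square is $(-1)^k\cU_A$. In the denominator, $\bar w_{AB}^2$ equals $s_A(z_A-z_B)$ for $B>A$ and $-s_B(z_A-z_B)$ for $B<A$. The signs $s_B$ cancel those in $G_A$, leaving
\begin{equation*}
w_\circ\,G_A\,w_\circ^{-1}=\frac{\sqrt{\cU_A}}{V_A}\;\epsilon_A\,s_A^k\,T_A\,,\qquad \epsilon_A^2=(-1)^k\,,
\end{equation*}
with constant $\epsilon_A$. The off-diagonal entries of $\epsilon_As_A^kT_A$ are $\epsilon_A$ and $\epsilon_A^{-1}$, so conjugation by $\textrm{diag}(1,\epsilon_A)$ turns this matrix into $T_A$. Let $w$ be the product of $w_\circ$ with these constant matrices, one in each slot. For any choice of the roots $\sqrt{\cU_A}$ we have thus found an invertible diagonal matrix $w$ such that
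\begin{equation}\label{Conj}
w\,G_A\,w^{-1}=\frac{\sqrt{\cU_A}}{V_A}\,T_A\,,\qquad
\partial_\mu\log w=\frac12\sum_{B\neq\mu}\frac{s_\mu}{z_\mu+z_B}\,.
\end{equation}

The same matrix removes the coupling to the K\"ahler forms. Indeed, for $a\in I$ the part of Eq.~(\ref{Dmu}) that depends on $s_a$ is
\begin{equation}\label{Key}
-\frac{s_\mu s_a\,\xi_a}{2(x_\mu^2-\xi_a^2)}=\frac12\,\frac{s_\mu}{z_\mu+z_a}-\frac{x_\mu}{2(x_\mu^2-\xi_a^2)}\,.
\end{equation}
The first term on the right is the contribution of the frozen coordinate to $\partial_\mu\log w$, and the second is a scalar. This matching holds for every $n_a$, because $J_a$ changes by exactly two units within a doublet. Hence $\mathcal{D}_\mu=\partial_\mu+\partial_\mu\log(\rho\,w)-s_\mu Y_\mu$, where
\begin{equation}\label{rhoY}
\rho=W_0^{d_0/4}\prod_aW_a^{n_a/2}\prod_\mu\left[\frac{X_\mu}{\Pi(x_\mu)}\right]^{1/4},\qquad
Y_\mu=\frac{K_\mu}{X_\mu}+\frac12\sum_{a=1}^N\frac{j_a\,\xi_a}{x_\mu^2-\xi_a^2}\,.
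\end{equation}
Put $\Phi=\rho\,w\,\Psi$ and $\tilde D=(\rho w)\,D\,(\rho w)^{-1}$. By Eqs.~(\ref{UPi}) and (\ref{Conj}), the two sums in Eq.~(\ref{DFull}) contribute $\sum_AV_A^{-1}L_A$ to $\tilde D$, with
\begin{equation}\label{LA}
L_\mu=\sqrt{X_\mu\Pi(x_\mu)}\;T_\mu\,(\partial_\mu-s_\mu Y_\mu)\,,\qquad L_a=\kappa_a\,T_a\,.
\end{equation}
Here $\sqrt{X_\mu\Pi(x_\mu)}$ means $\sqrt{P_\mu}\sqrt{\cU_\mu}$, and $\kappa_a=\eta_1\cdots\eta_{a-1}\lambda_a\sqrt{\cU_a}/\sqrt{W_a}$ is a constant with $\kappa_a^2=\lambda_a^2\Pi_a\neq0$. Each $L_A$ involves only its own slot and its own coordinate.

It remains to treat the last term of Eq.~(\ref{DFull}), which is diagonal and so is unchanged by the conjugation. Define $\Xi=(-1)^M\eta_1\cdots\eta_N\prod_{a\in I}\xi_a$. Then $\Gamma/(x_1\cdots x_n)=(-1)^M\Xi/\prod_Az_A$, while $J_a/\xi_a=j_a/\xi_a+1/z_a$ for $a\in I$. This term is therefore
\begin{equation}\label{LastTerm}
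\frac{(-1)^M}{\prod_Az_A}\Big(Q_{-1}+Q_{-2}\sum_A\frac{1}{z_A}\Big)=-\sum_A\frac{1}{V_A}\Big(\frac{Q_{-1}}{z_A}+\frac{Q_{-2}}{z_A^2}\Big)\,,
\end{equation}
with the constants
\begin{equation}\label{Qneg}
\begin{aligned}
Q_{-1}&=\Xi\,\lambda_0\,,& Q_{-2}&=0&&\textrm{(general type)},\\
Q_{-1}&=i\,\Xi\Big(\frac{p_n}{\sqrt c}-\frac{\sqrt c}{2}\sum_{a=1}^N\frac{j_a}{\xi_a}\Big)\,,\qquad& Q_{-2}&=-\frac{i}{2}\,\Xi\sqrt c\quad&&\textrm{(special type)}.
\end{aligned}
\end{equation}
The equality in Eq.~(\ref{LastTerm}) states that the residues of $(Q_{-1}z^{-1}+Q_{-2}z^{-2})/\prod_A(z-z_A)$ add up to zero. We arrive at
\begin{equation}\label{DStackel}
\tilde D=\sum_A\frac{1}{V_A}\,\tilde L_A\,,\qquad \tilde L_A=L_A-\frac{Q_{-1}}{z_A}-\frac{Q_{-2}}{z_A^2}\,.
\end{equation}

Now introduce separation constants $Q_0,\ldots,Q_{M-2}$ and the Laurent polynomial
\begin{equation}\label{Q}
Q(z)=\sum_{k=-2}^{M-1}Q_k\,z^k\,,\qquad Q_{M-1}=m\,.
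\end{equation}
By Lagrange interpolation, $\sum_Az_A^k/V_A$ vanishes for $0\leq k\leq M-2$ and equals $1$ for $k=M-1$. Thus
\begin{equation}\label{Master}
\tilde D-m=\sum_A\frac{1}{V_A}\,\big[L_A-Q(z_A)\big]\,,
\end{equation}
and a tensor product is annihilated by $\tilde D-m$ if each of its factors is annihilated by the corresponding bracket. This proves our main result. \emph{On every background (\ref{Metric})--(\ref{Gauge}) and in every sector, the field (\ref{Sector}) with}
\begin{equation}\label{Solution}
\Psi^{\{s\}}=\frac{1}{\rho\,w}\,\prod_{\mu=1}^n\phi_\mu^{s_\mu}(x_\mu)\prod_{a\in I}\phi_a^{s_a}
\end{equation}
\emph{solves the Dirac equation (\ref{Dirac}) whenever, for $s=\pm1$,}
\begin{align}
\sqrt{X_\mu\Pi(x_\mu)}\,\Big(\frac{d}{dx_\mu}+s\,Y_\mu\Big)\phi_\mu^{-s}&=Q(s\,x_\mu)\,\phi_\mu^{s}\,,\label{ODE}\\
\kappa_a\,\phi_a^{-s}&=Q(s\,\xi_a)\,\phi_a^{s}\,.\label{Frozen}
\end{align}
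The algebraic system (\ref{Frozen}) has a non-zero solution if and only if
\begin{equation}\label{Constraint}
Q(\xi_a)\,Q(-\xi_a)=\lambda_a^2\,\Pi_a\,,\qquad a\in I\,,
\end{equation}
and the solution is then $(\phi_a^+,\phi_a^-)\propto(\kappa_a,Q(\xi_a))$. For $N=0$ there are no constraints, and on the Kerr-NUT-(A)dS metrics Eq.~(\ref{ODE}) takes the form found in Refs.~\cite{OY,CFKK}.

Before solving the constraints, let us show that the separation constants are eigenvalues of commuting operators, as is known for $N=0$ \cite{CKK}. The Vandermonde matrix $(z_A^k)$ is invertible, so the relations
\begin{equation}\label{Hk}
\sum_{k=0}^{M-1}z_A^k\,H_k=\tilde L_A
\end{equation}
define first order operators $H_k$ on the sector, and $H_{M-1}=\tilde D$ by Eq.~(\ref{DStackel}). Their commutativity follows from an argument familiar in integrable systems \cite{Sklyanin,ER,BT}. For $A\neq B$, the operator $\tilde L_A$ commutes with $z_B$ and with $\tilde L_B$. Hence $\tilde L_A\tilde L_B=\sum_lz_B^l\tilde L_AH_l=\sum_{k,l}z_A^kz_B^lH_kH_l$, and
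\begin{equation*}
\sum_{k,l}z_A^k\,z_B^l\,[H_k,H_l]=0\,.
\end{equation*}
For $A=B$ this equation holds by antisymmetry. Inverting the Vandermonde matrix twice gives $[H_k,H_l]=0$. By Eq.~(\ref{Hk}), the equations $H_k\Phi=Q_k\Phi$ are equivalent to $L_A\Phi=Q(z_A)\Phi$ for all $A$. The latter act on different slots and variables, so their common solution space is the tensor product of the individual ones. Thus \emph{the joint eigenspace has dimension $2^n$ and is spanned by the solutions (\ref{Solution}) if Eq.~(\ref{Constraint}) holds, and it is zero otherwise.}

We finally count the solutions of Eq.~(\ref{Constraint}) for $\ell\geq1$. Fix the $n-1$ constants $Q_\ell,\ldots,Q_{M-2}$ at will and write $Q(z)=Q_*(z)+\sum_{k=0}^{\ell-1}Q_kz^k$, so that $Q_*$ is known. Define matrices $h_0,\ldots,h_{\ell-1}$ on the frozen slots $(\mathbb{C}^2)^{\otimes\ell}$ by $\sum_kz_a^kh_k=\kappa_aT_a-Q_*(z_a)$. Equivalently,
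\begin{equation}\label{ht}
h(t)\equiv\sum_{k=0}^{\ell-1}t^kh_k=\sum_{a\in I}\;\prod_{b\in I,\,b\neq a}\frac{t-z_b}{z_a-z_b}\;\big[\kappa_aT_a-Q_*(z_a)\big]\,.
\end{equation}
The argument just given shows that the $h_k$ commute. It also shows that their joint eigenvalues are precisely the solutions $(Q_0,\ldots,Q_{\ell-1})$ of Eq.~(\ref{Constraint}), each with the single eigenvector $v_Q=\bigotimes_{a\in I}\phi_a$. So there is always at least one solution, and there are at most $2^\ell$.

The upper bound is attained generically. The term $Q_\ell z^\ell$ of $Q_*$ contributes $Q_\ell\,[\prod_{a\in I}(t-z_a)-t^\ell]$ to $h(t)$, and for suitable $t$ this diagonal matrix has $2^\ell$ distinct entries. The discriminant of the characteristic polynomial of $h(t)$ is then a non-zero polynomial in $Q_\ell$. Hence, with the other data fixed, \emph{for all but finitely many values of $Q_\ell$ there are exactly $2^\ell$ solutions, and the vectors $v_Q$ form a basis of $(\mathbb{C}^2)^{\otimes\ell}$.}

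There are no exceptional values when the data are real. Apply the first identity in Eq.~(\ref{Conj}) to the frozen slots alone, for which $\cU_a$ is replaced by $\Pi_a$, and choose $\sqrt{\Pi_a}=\kappa_a/\lambda_a$. Marking the corresponding objects with hats, we get $\kappa_aT_a/\hat V_a=\lambda_a\,\hat w\,\hat G_a\hat w^{-1}$, so that
\begin{equation}\label{Symmetric}
\hat w^{-1}h(t)\,\hat w=\sum_{a\in I}\;\prod_{b\in I,\,b\neq a}(t-z_b)\,\Big[\lambda_a\hat G_a-\frac{Q_*(z_a)}{\hat V_a}\Big]\,.
\end{equation}
The matrix $\hat G_a$ is real and symmetric, and it commutes with $z_b$ for $b\neq a$. For real data, the matrices $\hat w^{-1}h_k\hat w$ are therefore real, symmetric and commuting. We conclude that \emph{if $\xi_a$, $\lambda_a$ and the coefficients of $Q_*$ are real, then Eq.~(\ref{Constraint}) has exactly $2^\ell$ solutions, all of them real, and the vectors $v_Q$ form a basis.}

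\section{Black Hole Spacetimes}\label{Sec.BH}

The Kerr-(A)dS black holes with partially equal or vanishing spins were written in the form (\ref{Metric}) in Sec.~3 of Ref.~\cite{OYgrav}. There, a group of $n_a+1$ equal spins $\xi_a$ gives $\cM_a=\mathbb{CP}^{n_a}$, while the vanishing spins give a sphere $\cM_0$. Equations (\ref{Solution})--(\ref{Constraint}) thus separate the Dirac equation on all of them. In this section we go further in the case $n=1$.

Put $x_1=ir$, $\tau_0=t$ and $X_1=-f(r)^2$, with $f$ an arbitrary positive function. Take $\xi_a$ real and $\bl{g}_a=-\bar{\bl{g}}_a$, $\bl{g}_0=-\bar{\bl{g}}_0$, where the barred metrics are positive definite and the spaces are compact. The general type becomes
\begin{equation}\label{BH}
ds^2=-f^2\Big(dt+2\sum_a\xi_a\bl{B}_a\Big)^2+\frac{dr^2}{f^2}+\sum_a(r^2+\xi_a^2)\,\bar{\bl{g}}_a+r^2\,\bar{\bl{g}}_0\,,
\end{equation}
with $\cA=C_1(r)\,\bl{\theta}_0+\sum_a\cA_a+\cA_0$. The constants $\xi_a$ are NUT parameters, as in Ref.~\cite{MS}, and the black holes of Ref.~\cite{VB} have $N=0$. In the special type we set $\sqrt c=i\beta$ with $\beta$ real, and the last term is replaced by $\beta^2(\bl{\theta}_0-r^2\bl{\theta}_1)^2/r^2$. For $N=1$, $\cM_1=\mathbb{CP}^{n_1}$ and $\beta=\xi_1$, this includes the Kerr-(A)dS black hole with equal spins in every odd dimension $d\geq5$ \cite{HOY1}. We assume that $m$, $q\cA$ and $p_k$ are real, and that the fluxes of (\ref{Effective}) and of $q\cA_0$ are quantized so that $D_a$ and $D_0$ are globally defined.

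\subsection{The angular part of the equation}

The metrics $\bl{g}_a$ and $\bl{g}_0$ are negative definite, so $D_a$ and $D_0$ are Hermitian and $\lambda_a$, $\lambda_0$ are real. The constants (\ref{Qneg}) are real as well, and so is $Q_*=mz^\ell+Q_{-1}/z+Q_{-2}/z^2$. By the last result of Sec.~\ref{Sec.Sep}, every field in a sector can be written uniquely as $\Phi=\sum_Q\phi_Q(r)\otimes v_Q$, the sum being over the $2^\ell$ real solutions of Eq.~(\ref{Constraint}). Applying Eq.~(\ref{Master}) to each term, we obtain
\begin{equation*}
V_1\,(\tilde D-m)\,\Phi=\sum_Q\big\{[L_1-Q(z_1)]\,\phi_Q\big\}\otimes v_Q\,,
\end{equation*}
where the index $1$ refers to the radial slot. Hence $\Phi$ solves the Dirac equation if and only if each $\phi_Q$ solves Eq.~(\ref{ODE}). Moreover, by Sec.~\ref{Sec.Operator} the square-integrable spinors on the base decompose into an orthogonal sum of sectors. The projections onto these commute with $D$, because they commute with $D_a$, $J_a$ and $D_0$. Thus \emph{every smooth solution with the given $p_k$ is a sum of separated solutions, convergent in the $L^2$ norm of the base at each radius.}

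The separation constants can be found explicitly. In the general type, $Q(z)Q(-z)/\Pi(z)$ is a rational function of $u=z^2$ with at most simple poles. Its value at infinity and its residues are fixed by Eqs.~(\ref{Q}), (\ref{Constraint}) and (\ref{Qneg}), which gives
\begin{equation}\label{Factor}
Q(z)\,Q(-z)=\Pi(z)\,\mathcal{R}(z^2)\,,\qquad
\mathcal{R}(u)=m^2-\frac{\lambda_0^2}{u}+\sum_{a\in I}\frac{\lambda_a^2}{\xi_a^2-u}\,.
\end{equation}
The function $\mathcal{R}$ has $\ell'$ poles, where $\ell'=\ell$ if $\lambda_0=0$ and $\ell'=\ell+1$ otherwise. It increases from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to $m^2$ after the last one. For $m\neq0$ it therefore has $\ell'$ distinct positive zeros $u_k$, and
\begin{equation}\label{QExplicit}
Q(z)=m\,z^{\ell-\ell'}\prod_{k=1}^{\ell'}\big(z-\varepsilon_k\sqrt{u_k}\,\big)\,,\qquad\varepsilon_k=\pm1\,.
\end{equation}
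If $\lambda_0=0$, all choices of signs occur. Otherwise, the value of $Q_{-1}$ fixes the product of the signs. Either way we recover $2^\ell$ solutions. For $m=0$ and $\ell'\geq1$ the last zero is absent, and the product of $m$ with the last factor is replaced by $\pm(\lambda_0^2+\sum_{a\in I}\lambda_a^2)^{1/2}$. In the special type with $N=1$, a singlet leaves no constant to be determined, while for a doublet Eq.~(\ref{Constraint}) gives
\begin{equation*}
Q_0=-\frac{Q_{-2}}{\xi_1^2}\pm\sqrt{\lambda_1^2+\Big(m\,\xi_1+\frac{Q_{-1}}{\xi_1}\Big)^2}\,.
\end{equation*}

Now let the base of Eq.~(\ref{BH}) be a product of 2-spheres with radii $R_a$ and magnetic charges $\mathcal{P}_a$. We take
\begin{equation*}
\hat{\bl{E}}_a^1=iR_a\sin\vartheta_a\,d\varphi_a\,,\quad \hat{\bl{E}}_a^2=iR_a\,d\vartheta_a\,,\quad
\bl{B}_a=-R_a^2\cos\vartheta_a\,d\varphi_a\,,\quad \cA_a=\mathcal{P}_a\cos\vartheta_a\,d\varphi_a\,.
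\end{equation*}
The effective potential (\ref{Effective}) is that of a monopole, $q_a\cos\vartheta_a\,d\varphi_a$, with
\begin{equation*}
q_a=q\,\mathcal{P}_a-2\,p_0\,\xi_aR_a^2\,,\qquad 2q_a\in\mathbb{Z}\,.
\end{equation*}
Its spectrum is classical \cite{WuYang,KYG}. There are $2|q_a|$ zero modes, and the remaining eigenvalues are $\pm\lambda_a$, with
\begin{equation}\label{Monopole}
\lambda_a^2=\frac{k_a\,(k_a+2|q_a|)}{R_a^2}\,,\qquad k_a=1,2,3,\ldots\,,
\end{equation}
each with multiplicity $2(k_a+|q_a|)$. The latter form doublets with $j_a=0$. The zero modes are singlets with $j_a=\textrm{sgn}\,q_a$, as follows from $D_a^2=-\bar\nabla^2+(\frac12-q_aJ_a)/R_a^2$.

Spheres without NUT charge belong to $\cM_0$, and their values of $\lambda^2$ add up to $\lambda_0^2$. Spheres that share a non-zero NUT parameter form a single K\"ahler factor, on which both $D_a^2$ and $J_a$ are sums over the spheres. Suppose that $k\geq1$ of them carry doublets and that the values of $j$ of the remaining singlets add up to $j_*$. Counting the eigenvalues of $J_a$, the $2^k$ product states regroup into $\binom{k-1}{l}$ doublets with $j_a=j_*+k-1-2l$, for $l=0,\ldots,k-1$. Together with Eq.~(\ref{QExplicit}), this determines all the separation constants over $\mathbb{S}^2\times\cdots\times\mathbb{S}^2$.

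\subsection{The radial part of the equation}

Choosing $\sqrt{X_1\Pi}=if\sqrt{\Pi}$, where now $\Pi=\prod_{a\in I}(r^2+\xi_a^2)$, Eq.~(\ref{ODE}) reads
\begin{equation}\label{Radial}
f\sqrt{\Pi}\,\Big(\frac{d}{dr}-i\,s\,y\Big)\phi^{-s}=Q(i\,s\,r)\,\phi^{s}\,,\qquad
y=\frac{K_1}{f^2}+\frac12\sum_a\frac{j_a\,\xi_a}{r^2+\xi_a^2}\,.
\end{equation}
Here $K_1=p_0-qC_1$ in the general type and $K_1=p_0+p_1/r^2-qC_1$ in the special type. For the black holes of Ref.~\cite{VB} we have $\Pi=1$ and $Q=m-\lambda_0/z$. Equation~(\ref{Radial}) is then the radial system of that reference, whose functions are $\Psi_1^s\propto(r/f)^{1/2}\phi^{-s}$ up to constant phases and whose separation constant is $c_1=i\lambda_0$. By Eq.~(\ref{Monopole}), $\lambda_0^2$ is the sum of $k(k+2|q\mathcal{P}|)$ over the unit spheres, where $\mathcal{P}$ is their common magnetic charge and $k=0$ is allowed if $q\mathcal{P}\neq0$.

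The reality of the separation constants lets us extend the four-dimensional argument against superradiance \cite{Unruh,Guven}. Since $y$ is real and $Q(-ir)$ is the complex conjugate of $Q(ir)$, Eq.~(\ref{Radial}) implies that
\begin{equation*}
\mathcal{F}=|\phi^-|^2-|\phi^+|^2
\end{equation*}
does not depend on $r$. This constant measures the radial flux of the mode, because the radial current is proportional to $\bl{\psi}^\dagger s_1\bl{\psi}$ and the moduli of the entries of $w$ do not depend on $s_1$.

Suppose that $f^2$ has a simple zero at $r_+>0$, where $C_1$ is regular. The functions $\exp(\pm i\int y\,dr)\,\phi^\pm$ obey a linear system whose coefficients have modulus $|Q(ir)|/(f\sqrt\Pi)$, which is integrable at $r_+$. They therefore have limits at the horizon, and these limits determine the solution. With the time dependence $e^{ip_0t}$, the component $\phi^-$ is the ingoing wave. A non-zero solution that is purely ingoing at $r_+$ thus has $\phi^+\to0$ and $\mathcal{F}>0$, whatever the sign of $K_1(r_+)$. Its net flux points into the black hole at every radius, so that \emph{no mode of real frequency is superradiant.}

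\section{Conclusions and Perspectives}\label{Sec.Conc}

We have separated the massive Dirac equation on the generalized Kerr-NUT-(A)dS metrics (\ref{Metric}) in the presence of the gauge fields (\ref{Gauge}). The base enters only through the numbers $\lambda_a$, $j_a$ and $\lambda_0$. Each coordinate $x_\mu$ gives the pair of equations (\ref{ODE}), and each K\"ahler factor that carries a doublet gives the quadratic constraint (\ref{Constraint}). In each sector, the separated solutions span the joint eigenspaces of a commuting family that contains the Dirac operator. For the black holes with $n=1$ we proved completeness of the modes and reality of the separation constants, and over products of spheres we determined these constants.

For $n\geq2$ our result is local, like those of Refs.~\cite{OY,CKK,CFKK}. We have not treated the regularity conditions at the rotation axes or the completeness of the resulting angular eigenfunctions. Nor have we considered Lorentzian metrics whose conformal Killing-Yano tensor does not lead to the canonical form (\ref{Metric}). Apart from these questions, Eq.~(\ref{Radial}) can be used to compute the quasi-normal modes and the Hawking emission of fermions by equally spinning black holes in any odd dimension. It would also be interesting to learn whether frozen coordinates help to extend the recent separation of spin-2 fields \cite{GSW,ZL} to arbitrary K\"ahler factors.

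\end{document}
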